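# Minimum Consistent Subset below $3^{c(\mathrm{tw}+1)}$

Claude

*Autonomous unpublished manuscript*

## 1. Results

Let $G$ be an $n$-vertex graph with positive rational edge lengths $w$ and a coloring $\mathrm{col}:V\to[c]$. A set $S\subseteq V$ is *consistent* if every vertex has a nearest vertex of $S$ with its own color. Weighted Minimum Consistent Subset (WMCS) asks for a smallest consistent set.

Banik et al. [2] solved the problem on unweighted trees in time $64^c n^{O(1)}$. Ganian, Vasilakis and Wietheger [1] solved it on weighted graphs of treewidth $t$ in time
$$3^{c(t+1)}\,n^{t+O(1)}.$$
To my knowledge this is the best previous bound for every $t$. We lower the base of the exponential for every $t$.

**Theorem 1.** There is an absolute constant $\delta>0$ such that WMCS on graphs of treewidth $t\ge1$ can be solved deterministically in time

- **(a)** $3^{c(t+1-\delta/t)}\,n^{t+O(1)}$, with no hidden dependence on $t$;
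- **(b)** $3^c\,n^{O(1)}$ if $t=1$;
- **(c)** $3^{(\omega+\varepsilon)c}\,n^{O(1)}$ if $t=2$, for every fixed $\varepsilon>0$.

Here $\omega$ is the matrix multiplication exponent. On trees, $9^c$ becomes $3^c$. On treewidth two, $27^c$ becomes $11.85^c$ using $\omega\le9/4$ [6], or $13.55^c$ using the older bound $\omega<2.372$.

Under a standard hypothesis, the coefficient $t+1$ cannot be lowered below $t$.

**Theorem 2.** Fix $t\ge2$ and $\varepsilon>0$. Suppose WMCS can be solved in time $3^{c(t-\varepsilon)}n^{O(1)}$ on graphs of treewidth at most $t$ with lengths in $\{1,2,3,4\}$. Then for some $\varepsilon'>0$, satisfiability of CNF formulas with $\nu$ variables and $m$ clauses of arbitrary width can be decided in time $2^{(1-\varepsilon')\nu}(\nu+m)^{O(1)}$.

The lower bounds in [1] assume the Exponential Time Hypothesis, whose refutation was announced in October 2026 [7]. That refutation is not known to give such an algorithm for unbounded clause width [8].

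**Theorem 3.** The consistent sets of each size can be counted within the bounds of Theorem 1(b) and 1(c). For fixed $t\ge3$ they can be counted in time $O_t\big(3^{c(t+1-\varepsilon_{t+1})}n^{t+O(1)}\big)$, where $\varepsilon_k=1/(2k^k)$.

The constant $\delta$ is very small. A gap between Theorems 1 and 2 remains, and Theorem 2 does not cover trees.

**Methods and credit.** As in [1], we label each vertex with its distance to the solution and the colors seen at that distance. The expensive step of the dynamic program is a hyperclique-type sum, as in [13]. Brute force for such sums was recently beaten [3, 4, 5], and for $k$ tables [3] saves $2^{-\Theta(2^k)}$ in the exponent.

Our main new tool, Lemma 6, saves $\Omega(1/k)$ for the sums arising in WMCS. It solves exponentially many subproblems with one convolution. Proposition 7, used for counting, also improves the saving for arbitrary hyperclique sums to $1/(2k^k)$. Superimposing independent instances goes back to Pan's trilinear aggregation, and deleting variables to separate instances goes back to the laser method [14]. The layout of the lower bound follows [15].

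**Conventions and tools.** Components are treated separately, so $G$ is connected. Unused colors are discarded, so $c\le n$. Factors polynomial in the encoding length of $w$ are suppressed. We use four standard facts.

- **Elimination orders [9].** In time $n^{t+O(1)}$ one can order the vertices with the following property. If we delete them in order, each time making the neighbors of the deleted vertex a clique, then every vertex has at most $t$ neighbors when deleted.
- **Subset convolution [10].** Let $\mathcal D$ be a down-closed family of subsets of an $N$-set. All values $\sum_{C\subseteq Y}F(C)F'(Y\setminus C)$, $Y\in\mathcal D$, are computed by an arithmetic circuit constructible in time $|\mathcal D|N^{O(1)}$. The same holds for the zeta transform $Y\mapsto\sum_{C\subseteq Y}F(C)$ and its inverse. Min-plus convolution with values in $\{0,\dots,n,\infty\}$ costs a further factor $n^{O(1)}$.
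- **Baur–Strassen [11].** An arithmetic circuit can be converted, with linear overhead, into one computing all its first partial derivatives.
- **Hoeffding [12].** A binomial or hypergeometric variable with at most $N$ draws lies at least $a\ge0$ below its mean with probability at most $e^{-2a^2/N}$.

## 2. A local description of consistent sets

A *label* of $v$ is a pair $(f_v,R_v)$ with $f_v\in\{d(v,s):s\in V\}$ and $\mathrm{col}(v)\in R_v\subseteq[c]$. Write $u\to v$ if $uv$ is an edge and $f_u=w(uv)+f_v$. Put $I_u=\{\mathrm{col}(u)\}$ if $f_u=0$, and $I_u=\emptyset$ otherwise. A labeling of $V$ is *valid* if
$$|f_u-f_v|\le w(uv)\quad\text{for every edge }uv,\tag{1}$$
$$R_u=I_u\cup\bigcup_{u\to v}R_v\quad\text{for every vertex }u.\tag{2}$$

**Lemma 4.** The map $(f,R)\mapsto S=\{v:f_v=0\}$ is a bijection from valid labelings to consistent sets. Under it, $f_v=d(v,S)$, and $R_v$ is the set of colors of the vertices of $S$ nearest to $v$.

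*Proof.* For a consistent set $S$, the stated labels satisfy (1) by the triangle inequality. They satisfy (2) by considering the first edge of a shortest path to $S$.

Conversely, take a valid labeling. If $f_u>0$, then $u$ has an outgoing arc, because $R_u\ne\emptyset$. Arcs strictly decrease $f$, so following them gives a path of length $f_u$ from $u$ to $S$. By (1) no path to $S$ is shorter. Hence $f_u=d(u,S)$.

By induction on $f_u$, equation (2) now forces $R_u$ to be the set of nearest colors. This set contains $\mathrm{col}(u)$, so $S$ is consistent. ∎

Our algorithms use variable elimination. They start with one table for each vertex and each edge. The *scope* of a table is the set of vertices on which it depends. To delete $v$, we multiply the tables whose scopes contain $v$, and sum or minimize over the state of $v$. The resulting table has the current neighborhood of $v$ as its scope.

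Scopes are always cliques of the current graph, of size at most $\max(t,2)$. Call a step *full* if $v$ has exactly $t$ neighbors. In a full step put $k=t+1$, call the neighbors $1,\dots,k-1$, and call $v$ itself $k$. If $t\ge2$, every table involved omits some neighbor. Multiplying tables that omit the same neighbor leaves
$$T_1,\dots,T_{k-1},\qquad T_u\text{ having scope }[k]\setminus\{u\}.\tag{3}$$
This preparation, and every step that is not full, involves only $t$ vertices at a time.

## 3. Many partition problems for the price of one

Let $k\ge3$ and $\Omega=\Omega_1\sqcup\dots\sqcup\Omega_k$, where $c/2\le|\Omega_u|\le c$. Put
$$N=|\Omega|,\qquad \theta=\frac1{36k}.$$
Note that $|\Omega_u|/N\ge1/(2k)$. An *avoiding partition* is a partition $(C_1,\dots,C_k)$ of $\Omega$, with empty parts allowed, such that $C_u\cap\Omega_u=\emptyset$ for all $u$.

The *type* of $Y\subseteq\Omega$ is $(|Y\cap\Omega_u|)_{u\in[k]}$. Define
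$$\mu_Y=\frac{|Y|}{N},\qquad \alpha_Y(e)=\frac{|Y\cap\Omega_u|}{|\Omega_u|}\ \text{ for }e\in\Omega_u,\qquad g_Y=\alpha_Y-\mu_Y .$$
We call $\mu_Y$ the *measure* of $Y$. Write $\mathbb E_e$ for the average over $e\in\Omega$, and $\|g\|=\mathbb E_e|g(e)|$. The function $g_Y$ has mean zero and is additive over disjoint unions, and $g_\Omega=0$.

Call $Y$ *skewed* if
$$\|g_Y\|\ge\theta\qquad\text{and}\qquad \mathbb E_e\big(\tfrac12-\alpha_Y(e)\big)_+\ge\theta/2.\tag{4}$$
This depends only on the type of $Y$. If $\mu_Y\le1/2$, the first condition implies the second, because the negative part of $g_Y$ has mean $\|g_Y\|/2$.

The first condition will let us tell superimposed instances apart. The second will make their tables small.

**Lemma 5.** The parts of any avoiding partition can be merged into two or three skewed sets.

*Proof.* All sets in this proof are unions of parts. We first show that any such set $Y$ splits as $Y_1\sqcup Y_2$ with
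$$\|g_{Y_1}-g_{Y_2}\|\ge\frac{\mu_Y}{2k}.\tag{5}$$
Give the parts $C_u$ of $Y$ independent random signs $s_u$. On $\Omega_u$ we have $g_{C_u}=-\mu_{C_u}$. Conditioning on the other signs shows that $|\sum_i s_ig_{C_i}|$ has expectation at least $\mu_{C_u}$ at each point of $\Omega_u$. So the expected norm is at least $\sum_u\mu_{C_u}/(2k)$, which proves (5).

Next we find a partition $\Omega=A\sqcup B\sqcup D$ with $B$ skewed, $\|g_B\|\ge2\theta$, and $\mu_A,\mu_D\le1/2$.

*Case 1: a largest part $C_b$ has measure at least $1/6$.* Take $B=C_b$. The block $\Omega_b$ alone contributes at least $1/(12k)$ and $1/(4k)$, respectively, to the two quantities in (4). Add other parts to $A$ until none remain or the next would make $\mu_A>1/2$. Let $D$ be the rest. Since $B$ is a largest part, $\mu_D\le1/2$.

*Case 2: all parts have measure below $1/6$.* Take $Y$ with $1/3\le\mu_Y\le1/2$ and split it by (5), with $\mu_{Y_1}\ge\mu_{Y_2}$. Then $\|2g_{Y_1}-g_Y\|\ge6\theta$. So some $B\in\{Y,Y_1\}$ has $\|g_B\|\ge2\theta$, and $1/6\le\mu_B\le1/2$. Divide the other parts greedily into $A$ and $D$ with $|\mu_A-\mu_D|\le1/6$. Then $\mu_A,\mu_D\in[1/6,1/2]$.

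Since $g_A+g_D=-g_B$, we may assume $\|g_D\|\ge\theta$, so $D$ is skewed. If also $\|g_A\|\ge\theta$, we are done. Assume $\|g_A\|<\theta$.

If $\mu_A<1/6$, we are in Case 1. We have $\|g_{A\cup B}\|=\|g_D\|\ge\theta$. On $\Omega_b$ we have $\frac12-\alpha_{A\cup B}\ge\frac13-|g_A|$. So for $A\cup B$ the second quantity in (4) is at least $1/(6k)-\theta=5\theta$. The two sets $A\cup B$ and $D$ are skewed.

If $\mu_A\ge1/6$, split $A=A_1\sqcup A_2$ by (5). Then $\|g_{A_1}-g_{A_2}\|\ge3\theta$ and $\|g_{A_1}+g_{A_2}\|<\theta$, so $A_1$ and $A_2$ are skewed. Moreover
$$\|g_{A_1\cup B}+g_{A_2\cup B}\|=\|2g_B+g_A\|\ge3\theta,$$
so we may assume $\|g_{A_1\cup B}\|\ge\theta$. The complement $A_2\cup D$ has the same norm. One of these two unions has measure at most $1/2$ and is therefore skewed. Take that union and the remaining two of $A_1,A_2,B,D$. ∎

Define
$$P(x)=\sum_{(C_1,\dots,C_k)\text{ avoiding}}\ \prod_{u=1}^k x_{u,C_u}.$$

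**Lemma 6.** Let $c\ge10^7k$ and $\kappa=\lfloor e^{\theta^2N/10}\rfloor$, and let $x^1,\dots,x^\kappa$ be disjoint sets of variables. In deterministic time $2^N(ck)^{O(k)}$ one can construct a circuit whose output has exactly the same monomials as $\sum_{\gamma=1}^\kappa P(x^\gamma)$. Its coefficients are positive integers bounded by $(ck)^{O(k)}$.

*Proof.* A *plan* consists of a partition of $[k]$ into $s\in\{2,3\}$ groups and a skewed type for each group, where the types sum to the type of $\Omega$. An avoiding partition *follows* the plan if the union of the parts in each group has the prescribed type.

There are $(ck)^{O(k)}$ plans, and by Lemma 5 every avoiding partition follows one. We treat each plan separately and add the outputs. Fix a plan. Let $\mathcal Y_j$ be the family of sets of the $j$-th type, and let $\mu_j,\alpha_j,g_j$ be their common parameters.

**Step 1: multiply within groups.** Let $\mathcal D_j$ be the down-closure of $\mathcal Y_j$. Apply Hoeffding's inequality to a uniformly random subset of each block. With convexity and (4), this gives
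$$|\mathcal D_j|\le2^N\exp\!\Big(-2N\,\mathbb E_e\big(\tfrac12-\alpha_j(e)\big)_+^2\Big)\le2^Ne^{-\theta^2N/2}.\tag{6}$$

An *item* is a triple $(\gamma,j,Y)$ with $\gamma\in[\kappa]$ and $Y\in\mathcal Y_j$. Let $F(\gamma,j,Y)$ be the sum of $\prod_u x^\gamma_{u,C_u}$ over all partitions of $Y$ into sets $C_u\subseteq\Omega\setminus\Omega_u$, where $u$ ranges over group $j$. Subset convolution on $\mathcal D_j$ computes these values. By (6), the cost for all $\gamma$ together is at most $2^NN^{O(1)}$.

**Step 2: superimpose the instances.** Let $H_j=\{e:g_j(e)>0\}$, which is a union of blocks. Every $Y\in\mathcal Y_j$ satisfies
$$|Y\cap H_j|=\mu_j|H_j|+N\|g_j\|/2\ \ge\ \mu_j|H_j|+\theta N/2.\tag{7}$$
Take permutations $\pi_1,\dots,\pi_\kappa$ of $\Omega$. A *conflict* of the item $(\gamma,j,Y)$ is a pair $(\gamma',j')$ with $\gamma'\ne\gamma$ and
$$|\pi_\gamma Y\cap\pi_{\gamma'}H_{j'}|\le\mu_j|H_{j'}|-\theta N/4.$$
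Let $G_j(W)$ be the sum of $F(\gamma,j,Y)$ over the conflict-free items of group $j$ with $\pi_\gamma Y=W$. With $2^NN^{O(1)}$ gates, compute
$$\sum_{W_1\sqcup\dots\sqcup W_s=\Omega}\ \prod_{j=1}^sG_j(W_j).\tag{8}$$

A term of (8) comes from conflict-free items $(\gamma_j,j,Y_j)$ whose images $W_j$ partition $\Omega$. We claim that all $\gamma_j$ are equal. Otherwise, since $s\le3$, some $\gamma_i$ differs from all the others. Put $H=\pi_{\gamma_i}H_i$. Apply (7) to item $i$ and conflict-freeness to the others:
$$|H|=\sum_j|W_j\cap H|>\sum_j\mu_j|H|+\frac{\theta N}2-(s-1)\frac{\theta N}4\ge|H|.$$
This is a contradiction.

Thus (8) is the sum of exactly those monomials of $\sum_\gamma P(x^\gamma)$ that follow the plan and whose $s$ items are conflict-free.

**Step 3: cover every monomial.** Put $h=40/\theta^2$. Perform Step 2 in $3h$ rounds and add the outputs. It suffices that every item has conflicts in fewer than $h$ rounds, since then any three items are simultaneously conflict-free in some round.

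First choose all permutations independently and uniformly. By Hoeffding's inequality, a given conflict has probability at most $e^{-\theta^2N/8}$. Let $\beta_r(\iota)$ be the number of conflicts of item $\iota$ in round $r$. Its expectation is at most $3\kappa e^{-\theta^2N/8}\le3e^{-\theta^2N/40}$. The nonnegative integer
$$\Phi=\sum_\iota\ \sum_{J\subseteq[3h],\,|J|=h}\ \prod_{r\in J}\beta_r(\iota)$$
therefore has expectation at most
$$3\kappa2^N\cdot8^h\cdot3^he^{-N}=3\kappa\,24^h(2/e)^N<1.$$
The last inequality uses $h=51840k^2$, $N\ge5\cdot10^6k^2$ and $\kappa(2/e)^N\le e^{-0.3N}$. Any outcome with $\Phi=0$ has the required property.

We find such an outcome by the method of conditional expectations. Expose the permutations one after another, one value at a time. A conflict involves two permutations, of which at most one is partially exposed. Its conditional probability is thus a hypergeometric tail, computable exactly in time $N^{O(1)}$.

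The rounds remain independent under this conditioning. So each item contributes the $h$-th elementary symmetric polynomial of its $3h$ conditional expected conflict counts. By (6), one conditional expectation of $\Phi$ costs $\kappa^22^Ne^{-\theta^2N/2}N^{O(1)}$. We need $\kappa N^{O(1)}$ of them. Since $\kappa^3\le e^{\theta^2N/2}$, the total is $2^NN^{O(1)}$. ∎

## 4. Proof of Theorem 1(a)

The case $t=1$ follows from part (b), so let $t\ge2$ and $k=t+1$.

**Tables.** Given a label of $v$, put $\Omega_v=\{v\}\times R_v$. For every labeling of its scope $U$, a table stores a function from subsets of $\bigcup_{v\in U}\Omega_v$ to $\{0,\dots,n,\infty\}$. The subset records which required colors the table supplies. Tables are multiplied by min-plus subset convolution, separately for each labeling.

The initial tables are as follows, with all unspecified values equal to $\infty$.

- The table of a vertex $u$ has value $[f_u=0]$ on the subsets of $\{u\}\times I_u$.
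- The table of an edge is identically $\infty$ if (1) fails, or if the edge is an arc $u\to v$ with $R_v\not\subseteq R_u$. Otherwise, an arc $u\to v$ has value $0$ on the subsets of $\{u\}\times R_v$, and an edge that is not an arc has value $0$ on $\emptyset$.

Evaluate the product of all tables at $\bigcup_v\Omega_v$. The value is finite exactly when the labeling is valid, and it then equals $|S|$. By Lemma 4, its minimum over labelings is the optimum.

Only tables whose scopes contain $v$ can supply elements of $\Omega_v$. So we eliminate $v$ by replacing their product $T$ with
$$T'(C)=\min_{(f_v,R_v)}T(C\cup\Omega_v).$$
Finite values stay at most $n$, because each vertex table is used once. Since $\sum_{R\subseteq[c]}2^{|R|}=3^c$, all operations involving at most $t$ vertices take total time $3^{ct}n^{t+O(1)}$.

**Full steps.** It remains to combine the tables (3). For each labeling of $[k]$ and each $C_k\subseteq\Omega\setminus\Omega_k$, we need
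$$\min\Big\{\sum_{u<k}T_u(C_u):(C_1,\dots,C_k)\text{ is an avoiding partition}\Big\}.\tag{9}$$
Minimizing (9) over the label of vertex $k$ gives $T'(\Omega\setminus(\Omega_k\cup C_k))$.

By Lemma 4, we need only vectors $(f_u)_{u\in[k]}$ of the form $(d(u,S))_{u\in[k]}$. At most $k$ members of $S$ determine such a vector. We can therefore enumerate these vectors, and there are at most $\sum_{i\le k}\binom ni\le(en/k)^k$ of them.

Let $K$ be a sufficiently large absolute constant.

*Suppose $c<Kk^2\log k$.* Direct convolution costs $3^{ck}(en/k)^kn^{O(1)}$. As $k\ge3$, we have $(e/k)^k=e^{-\Omega(k\log k)}\le e^{-\Omega(c/k)}$. This is the required saving.

*Suppose $c\ge Kk^2\log k$.* Fix the vector $f$. Treat the labelings with some $|R_u|<c/2$ by direct convolution. Their total cost is at most
$$k\,3^{c(k-1)}2^{3c/2}n^{O(1)}=3^{ck}e^{-\Omega(c)}n^{O(1)}.$$

Group the other labelings by the sizes $(|R_u|)_u$, and identify the ground sets within a group block by block. Divide each group into batches of $\kappa$ labelings, padding the last batch. A batch has at most $k\kappa2^{N-c/2}\le k2^N$ inputs and outputs.

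Apply Baur–Strassen to the circuit of Lemma 6. For $u<k$, substitute $x^\gamma_{u,C}=z^{T_u(C)}$, using the $\gamma$-th labeling of the batch and $z^\infty=0$. The derivative with respect to $x^\gamma_{k,C_k}$ becomes a polynomial in $z$ with nonnegative coefficients. Its lowest exponent is (9).

These coefficients are at most $k^N(ck)^{O(k)}$. Computing modulo a larger integer and modulo $z^{n+1}$ therefore gives the exact answer at cost $n^{O(1)}$ per gate.

Since $N\ge kc/2$, we have $\kappa\ge\frac12e^{c/(25920k)}$. Summing over all groups, the batches cost
$$\big(3^{ck}e^{-c/(25920k)}+2^{ck}\big)(ck)^{O(k)}n^{O(1)},$$
where the second term pays for padding. For $K$ large enough, this is $3^{ck}e^{-\Omega(c/k)}n^{O(1)}$.

Summing over $f$ and over the $n$ steps gives the bound in Theorem 1(a). To obtain an optimal set, consider the vertices in turn and forbid $f_v=0$ whenever this leaves the optimum unchanged. The vertices never forbidden form an optimal set. ∎

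## 5. Treewidth one and two, and counting

Apply the identity
$$[Y=R]=\sum_{X\subseteq R}(-1)^{|R\setminus X|}[Y\subseteq X]$$
to equation (2) at every vertex. By Lemma 4,
$$\sum_{S\text{ consistent}}z^{|S|}=\sum_{f,R,X}\ \prod_u(-1)^{|R_u\setminus X_u|}[I_u\subseteq X_u]\,z^{[f_u=0]}\prod_{uv\in E}\psi_{uv}.\tag{10}$$
Here $X_u$ ranges over the subsets of $R_u$, and
$$\psi_{uv}=\begin{cases}
0&\text{if }|f_u-f_v|>w(uv),\\
[R_v\subseteq X_u]&\text{if }u\to v,\\
[R_u\subseteq X_v]&\text{if }v\to u,\\
1&\text{otherwise.}
\end{cases}$$
Each vertex now has at most $q=3^cn$ states $(f,R,X)$, and tables multiply pointwise. We evaluate (10) by variable elimination. Operations on at most $t$ vertices cost $q^tn^{O(1)}$.

Set $z=2^{n+1}$, so that the base-$z$ digits of (10) are the desired counts. Compute modulo $1+Dz^{n+1}$, where $D$ is a common denominator of the fixed rational constants used below. Each arithmetic operation then takes polynomial time.

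**Treewidth one.** When a leaf $v$ is eliminated, its tables are one edge table $\psi_{uv}$ and some unary tables. Let $T(f_v,R_v,X_v)$ be the product of the latter. Fix $f_u$ and $f_v$. Then $\sum_{R_v,X_v}T\psi_{uv}$ is zero, or the total sum of $T$, or one of
$$\sum_{R_v\subseteq X_u}\ \sum_{X_v\subseteq R_v}T,\qquad\qquad\sum_{X_v\supseteq R_u}\ \sum_{R_v\supseteq X_v}T.$$
All inner sums together take $3^c$ additions. The outer sums form one zeta transform, after complementation in the second case. The total time is $3^cn^{O(1)}$.

**Treewidth two.** By (3), a full step is a product of two $q\times q$ matrices. It takes $O(q^{\omega+\varepsilon})$ operations with a fixed recursive bilinear algorithm. Its constants can be taken rational, since $\omega$ depends only on the characteristic of the field.

Optimal sets are recovered as in Section 4. This proves Theorem 1(b), Theorem 1(c), and their counting versions.

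**Larger treewidth.** A full step computes the partial derivatives, with respect to the entries of $T_k$, of the hyperclique polynomial
$$\Delta=\sum_{a\in[q]^k}\ \prod_{u=1}^kT_u(a_{-u}),$$
where $a_{-u}$ omits coordinate $u$. By Baur–Strassen, the following proposition completes the proof of Theorem 3.

**Proposition 7.** For fixed $k\ge3$, the polynomial $\Delta$ has a circuit over $\mathbb Z[1/(k-1)!]$ that can be constructed in time $O(q^{k-1/(2k^k)})$.

*Proof.* We first compute the sum of $\kappa=\lfloor e^{b/(2k^k)}\rfloor$ instances with domain $\{0,1\}^b$, at total cost $2^{kb}b^{O(1)}$.

View $a$ as a $k\times b$ bit matrix, so that the $u$-th table ignores row $u$. In instance $\gamma$, rotate column $j$ cyclically by an amount $s_{\gamma j}\in\mathbb Z_k$. This does not change the value of the instance. Its $u$-th table becomes a function $y_{\gamma,u}$ that ignores the cells $(u+s_{\gamma j},j)$.

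For nonempty $J\subseteq[k]$, define functions on bit matrices by
$$p_J=\sum_\gamma\prod_{u\in J}y_{\gamma,u},\qquad
e_J=\sum_{\substack{\gamma:J\to[\kappa]\\\text{injective}}}\ \prod_{u\in J}y_{\gamma(u),u}.$$
We want $\sum_ap_{[k]}(a)$. Möbius inversion on the partition lattice gives the multilinear Newton identity
$$e_J=\sum_{\mathcal P\text{ partition of }J}\ \prod_{B\in\mathcal P}(-1)^{|B|-1}(|B|-1)!\,p_B .$$
By induction on $|J|$, the values $e_J(a)$ determine $p_{[k]}(a)$ in $O_k(1)$ operations. So it suffices to tabulate every $e_J$.

Choose the shifts independently and uniformly. A summand of $e_J$ ignores a cell of column $j$ whenever $u+s_{\gamma(u)j}$ is the same for all $u\in J$. By injectivity, this has probability at least $k^{1-k}$, independently across columns. The table of the summand on the remaining cells thus has expected size at most
$$2^{kb}\big(1-k^{1-k}/2\big)^b\le2^{kb}\kappa^{-k}.$$
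The expected total size of these tables is therefore $O_k(2^{kb})$. Each conditional expected size is a product over columns. Hence the method of conditional expectations finds shifts attaining this bound in time $\kappa^{k+1}b^{O(1)}$.

Tabulate each summand, and convert it to a multilinear polynomial in the bits by the inverse zeta transform. Add the coefficients. One zeta transform then evaluates $e_J$ everywhere. This proves the claim about $\kappa$ instances.

Finally take $b=\lfloor0.9\log_2q\rfloor$. After padding with zeros, $\Delta$ is a sum of $\lceil q/2^b\rceil^k\ge\kappa$ instances with domain size $2^b$. Processing them in batches costs $q^k\kappa^{-1}(\log q)^{O(1)}$. This is within the stated bound, because $0.9\log_2e>1$. ∎

## 6. Proof of Theorem 2

Fix a large constant $L$ and put $s=\lfloor\log_2(3^L/(2L+1))\rfloor$. Choose a set $W\subseteq\{-1,0,1\}^L$ of $2^s$ words with the same coordinate sum.

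Given a formula, put $g=\lceil\nu/(st)\rceil$. Pad its variables and divide them into groups of size $s$, indexed by $(i,p)\in[t]\times[g]$. Identify the assignments of each group with $W$.

### Construction

**Colors.** Each $p\in[g]$ has $L$ *data colors*, which index the coordinates of a word, and two *control colors*. Each $i\in[t]$ has three *hub colors*. There are three further colors $\rho,\lambda,\star$. Thus
$$c=g(L+2)+3t+3.$$

**Hubs.** Create a hub $v_{ij}$ for each row $i\in[t]$ and each column $0\le j\le m$. In row $i$, the first hub color is used for $j=0$, and the other two alternate for $j\ge1$. Every hub has two pendant *anchors* at distance 2, one of its own color and one of color $\lambda$.

A hub *demands* a color if it has $B+1$ further pendant leaves of that color at distance 3, where $B$ is the budget defined below. Every hub demands $\lambda$. Every hub with $j\ge1$ also demands all control colors.

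**Clauses.** For each clause $j$, add a vertex of color $\star$, joined to $v_{1j},\dots,v_{tj}$ by edges of length 3.

**Switches.** A switch has a color set $Z\ni\rho$ and a center $o$ of color $\rho$. For each $x\in Z$ it has vertices $a_x,b_x$ of color $x$, joined to $o$ by edges of lengths 1 and 2, respectively. It attaches to hubs in two ways:

- To *offer* $x$ to a hub, join $b_x$ to that hub by an edge of length 2.
- To *require* $x$ at a hub, add a vertex $q_x$ of color $x$. Join it to $o$ by an edge of length 4 and to the hub by an edge of length 3.

For each $(i,j,p)\in[t]\times[m]\times[g]$, create a *bundle* with one switch for each $\sigma\in W$. Its left hub is $v_{i,j-1}$ and its right hub is $v_{ij}$. The switch for $\sigma$:

- requires $\rho$ on the left;
- offers both control colors of $p$ on the right;
- offers $\star$ on the right if assigning $\sigma$ to group $(i,p)$ satisfies clause $j$;
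- for each data color $x$ of $p$, offers $x$ on the right and requires it on the left if $\sigma_x=1$, and does the reverse if $\sigma_x=-1$.

Requirements of data colors in columns $0$ and $m$ are omitted. The set $Z$ consists of the colors offered or required. The budget is
$$B=2t(m+1)+\sum_{\text{switches}}|Z|+tmg.$$
The graph has polynomial size.

**Treewidth.** Eliminating vertices of degree at most two removes all leaves and switches, and leaves edges between consecutive hubs of a row. Next eliminate the clause vertices, which have degree $t$. Finally eliminate the hubs column by column. The remaining neighbors of $v_{ij}$ are among $v_{i+1,j},\dots,v_{tj}$ and $v_{1,j+1},\dots,v_{i,j+1}$. So the treewidth is at most $t$.

### From a satisfying assignment to a consistent set

Select all anchors. In each bundle, turn *on* the switch matching the assignment, by selecting $q_\rho$ and all $b_x$. Turn the other switches *off*, by selecting all $a_x$. This selects $B$ vertices.

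Every hub has distance 2 to the selected set. At that distance it sees the colors of its anchors and the colors offered to it by on switches. This satisfies the hubs, the demand leaves and the clause vertices.

In an off switch, $o$, $b_x$ and $q_x$ have distances 1, 3 and 5 to the selected set. Each is satisfied by the $a$-vertex of its own color.

In an on switch, $o$ and $a_x$ are satisfied by $b_\rho$ and $b_x$. An unselected $q_x$ has distance 5, through its hub. The on switch on the other side of that hub carries the same word and therefore offers $x$. So the set is consistent.

### From a consistent set to a satisfying assignment

Let $S$ be consistent with $|S|\le B$, and use the labels $(f,R)$ of Lemma 4.

**Hubs.** Every demand has an unselected leaf, so a demanded color belongs to $R_v$. In particular $\lambda\in R_v$ for every hub $v$, so no hub is selected.

We show by induction on $j$ that the anchor with the color of $v_{ij}$ is selected. For $j=0$ it is the only other vertex of that color. For $j\ge1$, the previous hub is at distance at most $3+4+2+2=11$, so $f_{v_{ij}}\le13$. Moving between consecutive columns costs at least 8. Hence all other vertices of the hub's color, except its anchor, are at distance at least 16. The anchor must therefore be selected.

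Thus $f_v=2$ at every hub, and the $\lambda$-anchor is selected too. The set $R_v$ consists of the anchor colors and the colors of the selected $b$-vertices adjacent to $v$. In particular $\rho\notin R_v$.

**Switches.** A shortest path from a center $o$ to a nearest selected vertex of color $\rho$ cannot pass through a hub. So $f_o\le4$. A route to $S$ through a hub has length at least 6, so all nearest selected vertices of $o$ lie in its switch.

Each leaf $a_x$ is selected or has $x\in R_o$. The switch therefore contains a selected vertex of every color in $Z$. Applied to a control color, this gives $f_o\le2$. Define the *excess* of the switch as its number of selected vertices minus $|Z|$. There are two cases.

- If $f_o\le1$, every $a_x$ with $x\ne\rho$ is selected. The excess is at least the number of selected $b_x$ with $x\ne\rho$.
- If $f_o=2$, every $b_x$ is selected. An unselected $q_x$ has distance 5 through its hub and 6 through $o$, so it needs $x$ at the hub. Hence $q_\rho$ is selected and the excess is at least 1. If the excess equals 1, the switch is on and all data colors it requires are present at the corresponding hubs.

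Only the bundle $(i,j,p)$ can supply the two control colors of $p$ to $v_{ij}$. Its total excess is therefore at least 1. Equality holds only if one switch is on and the others supply no color to a hub. The budget forces equality in every bundle, and it leaves the clause vertices unselected.

**Propagation.** Let $\sigma,\sigma'$ be the on words of bundles $(i,j,p)$ and $(i,j+1,p)$. A data color $x$ of $p$ belongs to $R_{v_{ij}}$ exactly when $\sigma_x=1$ or $\sigma'_x=-1$. The requirements give
$$\sigma_x=-1\ \Rightarrow\ \sigma'_x=-1,\qquad\qquad\sigma'_x=1\ \Rightarrow\ \sigma_x=1.$$
So $\sigma'\le\sigma$ coordinatewise. The coordinate sums agree, and hence $\sigma'=\sigma$.

The on words thus define a single truth assignment. The vertex of clause $j$ sees $\star$ through a hub of column $j$, so this assignment satisfies clause $j$.

### Running time

The assumed algorithm decides the formula in time
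$$2^{(1-\varepsilon/t)\,\nu\,(L+2)(\log_23)/s}\,(\nu+m)^{O(1)}.$$
Since $(L+2)(\log_23)/s\to1$ as $L\to\infty$, a sufficiently large $L$ proves Theorem 2. ∎
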